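# Weighted integer multiflows in trees: the integrality gap is at most two

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies the *weighted integer multiflow problem in trees*. The input is a tree with integer edge capacities and a family of weighted paths, and the task is to select a heaviest subfamily that respects the capacities. For unit weights, Garg, Vazirani and Yannakakis showed that the integrality gap of the natural linear program is at most $2$. For arbitrary weights, the bound $4$ of Chekuri, Mydlarz and Shepherd was recently lowered to $5/2$ by Harb.

We prove that the bound $2$ holds for arbitrary weights, and we give a deterministic $(2+\varepsilon)$-approximation algorithm. Both results come from a coloring theorem: if $k+1$ is a prime and the load of every edge is at most $k$ times its capacity, then the paths can be split into $2k-1$ feasible families. The conjecture that the gap equals $3/2$ remains open.

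## 1 Introduction

Let $T=(V,E)$ be a tree with capacities $c:E\to\mathbb N$. Let $F$ be a finite family of paths in $T$, called *requests*, with weights $w:F\to\mathbb Q_+$. The *load* of an edge in a family is the number of members that use the edge. A family is *feasible* if the load of each edge $e$ is at most $c_e$. The *weighted integer multiflow problem* asks for a feasible subfamily of $F$ of maximum weight. When $T$ is a star, this is essentially the $b$-matching problem in general graphs. When $T$ is a path, it is interval packing.

For an application, consider an optical network of tree shape in which link $e$ consists of $c_e$ parallel fibers. A set of connections can share one wavelength exactly when it is feasible. The problem asks for the most profitable use of one wavelength, and a partition into feasible families is an assignment of wavelengths to all connections.

**Previous work.** Garg, Vazirani and Yannakakis [5] proved that the problem is MAX SNP-hard. For unit weights, they gave a primal-dual $2$-approximation algorithm, which also bounds the integrality gap by $2$. Whether this bound extends to arbitrary weights has remained open.

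Cheriyan, Jordán and Ravi [3] showed that half-integral solutions can be rounded at the loss of a factor $3/2$. The three leaf-to-leaf paths of a unit-capacity star with three leaves show that the gap is at least $3/2$, and this is conjectured to be its exact value, see [7].

The first constant bound for arbitrary weights is due to Chekuri, Mydlarz and Shepherd [2]. They split any family with loads at most $kc_e$ into $4k$ feasible families, which bounds the gap by $4$. Könemann, Parekh and Pritchard [8] obtained the bound $3$ when all capacities are at least two, and bounds tending to $1$ as the smallest capacity grows. The best general result known to us is the recent bound $5/2$ of Harb [7], which comes with an algorithm of the same ratio.

A related method is that of Madarasi [9] for $d$-distance $b$-matchings. He passes to pieces of the instance whose constraint matrix is a network matrix, covers each element $d$ times with $2d-1$ pieces, and averages over this cover.

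**Our results.** We show that the integrality gap is at most $2$ for arbitrary weights and capacities, and we give a $(2+\varepsilon)$-approximation algorithm for every fixed $\varepsilon>0$. We do not reach the conjectured value $3/2$.

We pass to a network matrix and average over a cover of ratio $(2k-1)/k$, the same ratio as in [9]. Here the network matrix is obtained by cutting every request into two *legs* at its highest node. If the loads are at most $kc_e$, then the legs can be viewed as edges of a $k$-regular bipartite multigraph, whose proper $k$-edge-colorings split them into $k$ feasible classes. The difficulty is that the two legs of a request must end up in the same class.

The new step is to sum all these edge-colorings with signs. This gives a polynomial for each edge of the tree, and these polynomials guide a greedy coloring in which each leg excludes at most $k-1$ colors. Signed counts of edge-colorings go back to [1, 4], and the non-vanishing statement we need is a form of a theorem of Glynn [6].

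Section 2 develops the algebraic tools. Section 3 proves the coloring theorem in a more general setting, in which the number $2k-1$ is best possible. Section 4 derives the bound on the gap and the algorithm, along with consequences for bidirected trees and for arbitrary demands.

**Notation.** Every path has at least one edge, and a family may contain several copies of a path. In a rooted forest, $e_v$ is the edge between a non-root node $v$ and its parent. We write $w(J)$ for the total weight of a family $J$, and $\mathbb N$ for the positive integers. Throughout the paper, $k$ is a positive integer such that $p=k+1$ is a prime, and $\mathbb F$ is the field with $p^2$ elements. We let $U=\mathbb F^k$, with standard basis $b_0,\dots,b_{k-1}$. For $g\in GL(U)$, the map $g^{\otimes}$ applies $g$ to every factor of a tensor power of $U$.

## 2 Signed labelings

This section proves two facts about signed edge-colorings of regular bipartite graphs. The first will enforce the capacities, and the second will allow the greedy coloring to start. We need graphs with dangling edges, which we describe as follows.

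A *diagram* $D$ consists of *lower boxes* and *upper boxes*, each with $k$ ordered *ports*, and a set of *links*. A link joins a lower port to an upper port, and every port is in at most one link. A port that is in no link is *open*, and $D$ is *closed* if it has no open ports. Let $\operatorname{ex}(D)$ be the number of lower boxes minus the number of upper boxes.

A *labeling* $\kappa$ gives each port a label from $\{0,\dots,k-1\}$ so that linked ports have the same label and the labels at each box form a permutation. Its sign $\operatorname{sgn}(\kappa)$ is the product of the signs of these permutations. Every label occurs once at each box. Hence, for every labeling and every label $j$,

$$\#\{\text{open lower ports labeled } j\}-\#\{\text{open upper ports labeled } j\}=\operatorname{ex}(D).\tag{1}$$

Let $A$ and $B$ be the sets of open lower and open upper ports, respectively. We define a linear map $Z_D:U^{\otimes A}\to U^{\otimes B}$ by its matrix in the standard bases. The entry belonging to given labels on $A$ and $B$ is the sum of the signs of all labelings that extend them. For a closed diagram, $Z_D$ is an element of $\mathbb F$, and for the empty diagram it is $1$.

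The following invariance is standard. It also underlies the determinantal identity of Onn [10].

**Lemma 1.** *For every diagram $D$ and every $g\in GL(U)$,*
$$Z_D\circ g^{\otimes}=(\det g)^{\operatorname{ex}(D)}\; g^{\otimes}\circ Z_D .$$

*Proof.* Let $\omega=\sum_\pi\operatorname{sgn}(\pi)\,b_{\pi(0)}\otimes\dots\otimes b_{\pi(k-1)}$, where $\pi$ runs over the permutations of the labels. For $\xi\in U^{\otimes A}$, the tensor $Z_D(\xi)$ is obtained in three steps.

1. Take the tensor product of $\xi$ with one copy of $\omega$ for each upper box. The factors of this copy are indexed by the ports of the box.
2. Rename each linked upper port after its partner. The factors are now indexed by all lower ports and by $B$.
3. For each lower box, apply the multilinear form $\det$ to its $k$ factors.

Suppose that we apply $g$ to all factors just before step 3. Since $g^{\otimes}\omega=(\det g)\,\omega$, the outcome is $Z_D(g^{\otimes}\xi)$ multiplied by $\det g$ once for each upper box. Since $\det(gy_1,\dots,gy_k)=\det g\cdot\det(y_1,\dots,y_k)$, the same outcome is $g^{\otimes}Z_D(\xi)$ multiplied by $\det g$ once for each lower box. Comparing the two expressions proves the lemma. ∎

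**Lemma 2.** *Let $D$ be a diagram without open upper ports, and let $y_a\in U$ be a non-zero vector for each $a\in A$. If more than $\operatorname{ex}(D)$ of these vectors are equal, then $Z_D\big(\bigotimes_{a\in A}y_a\big)=0$.*

*Proof.* By Lemma 1, we may assume that the repeated vector is $b_0$. Expand the other vectors in the standard basis. In every resulting term, more than $\operatorname{ex}(D)$ open lower ports have label $0$. By (1), no labeling extends such labels, so every term is zero. ∎

The next lemma is the only place where the primality of $k+1$ matters. It restates Glynn's theorem on the coefficients of the $(p-1)$-st power of the determinant, see [6]. We include a short direct proof.

**Lemma 3.** *If $D$ is a closed diagram, then $Z_D\neq0$.*

*Proof.* A closed diagram has the same number $n$ of lower and upper boxes, and its links form a bijection between the lower and the upper ports.

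First, we show that exchanging the upper ends of two links changes $Z_D$ to $-Z_D$. Let $D'$ be the diagram after the exchange. Deleting the two links from $D$ gives a diagram with $\operatorname{ex}=0$, which defines a map $M:U\otimes U\to U\otimes U$. On both sides, the first factor belongs to the first deleted link. Let $\sigma$ be the map that swaps the two factors. By definition,
$$Z_D=\operatorname{tr}M\qquad\text{and}\qquad Z_{D'}=\operatorname{tr}(M\sigma).$$

By (1), we have $M(b_0\otimes b_0)=\gamma\, b_0\otimes b_0$ for some $\gamma\in\mathbb F$. By Lemma 1, $M$ commutes with every $g^{\otimes}$, so $M(y\otimes y)=\gamma\, y\otimes y$ for all $y\in U$. Applying this to $y+y'$, $y$ and $y'$, we get
$$M(y\otimes y'+y'\otimes y)=\gamma\,(y\otimes y'+y'\otimes y),$$
that is, $M(\mathrm{id}+\sigma)=\gamma(\mathrm{id}+\sigma)$. Taking traces gives
$$Z_D+Z_{D'}=\gamma\,(k^2+k)=0,$$
because $\mathbb F$ has characteristic $k+1$.

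Transpositions generate the symmetric group. Therefore, a sequence of such exchanges turns $D$ into the diagram in which the $i$-th lower box is linked to the $i$-th upper box, port by port, for every $i$. This diagram has $(k!)^n$ labelings, all of sign $+1$. Hence $Z_D=\pm(k!)^n$, which is non-zero since $k<p$. ∎

## 3 Coloring layered systems

In this section, we prove the coloring theorem. The algorithm in Section 4 needs it for a structure more general than paths in a tree, so we start with that.

Let $H$ be a rooted forest in which every node has a real *level*, and the level of a parent is larger than the levels of its children. A *leg* is a path from a node, its *bottom*, to a proper ancestor of that node, its *top*.

A *layered system* consists of such a forest and a finite set of *items*, each of which has one or two legs. The legs of an item must be edge-disjoint, and their tops must have the same level, which is called the *level of the item*. For a non-root node $v$, let $I_v$ be the set of items with a leg through $e_v$. For a root $v$, let $I_v=\emptyset$.

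**Theorem 1.** *If $k+1$ is a prime, then the items of any layered system can be colored with $2k-1$ colors so that, for every node $v$, each color occurs at most $\lceil |I_v|/k\rceil$ times in $I_v$. The number $2k-1$ cannot be decreased.*

*Proof.* Let $q_v=\lceil |I_v|/k\rceil$. By adding items that consist of a single one-edge leg, we may assume that $|I_v|=kq_v$ for every $v$.

First, we build a closed diagram. Let $s_v$ and $t_v$ be the numbers of legs with bottom $v$ and with top $v$, respectively. An item has at most one leg through any edge, so
$$|I_v|=s_v-t_v+\sum_{u\text{ child of }v}|I_u| ,$$
and hence $s_v\equiv t_v \pmod k$.

Place $\lceil s_v/k\rceil$ lower boxes and $\lceil t_v/k\rceil$ upper boxes at $v$. Give every leg a lower port of its own at its bottom and an upper port of its own at its top, and link these two ports. By the congruence, equally many lower and upper ports remain unused at each node. Link them in pairs within that node.

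Let $D_v$ consist of the boxes placed at $v$ and at its descendants, together with the links among them. If the top of a leg lies in this subtree, then so does its bottom. Therefore, $D_v$ has no open upper ports, and its open lower ports correspond to the items in $I_v$. Counting ports gives $\operatorname{ex}(D_v)=q_v$.

Take a variable $z_f$ for every item $f$, and define
$$\Phi_v=\sum_{\kappa}\operatorname{sgn}(\kappa)\prod_{f\in I_v}z_f^{\kappa(f)},\tag{2}$$
where $\kappa$ runs over the labelings of $D_v$, and $\kappa(f)$ is the label of the open port of $f$. Equivalently,
$$\Phi_v=Z_{D_v}\Big(\bigotimes_{f\in I_v}\big(1,z_f,\dots,z_f^{k-1}\big)\Big).$$
These polynomials over $\mathbb F$ have three properties.

- **(P1)** The degree of $\Phi_v$ in each variable is at most $k-1$.
- **(P2)** If $\Phi_v(a)\ne0$ for some $a\in\mathbb F^{I_v}$, then no value occurs more than $q_v$ times in $a$. This follows from Lemma 2.
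- **(P3)** If $v$ is a root, then $\Phi_v$ is a non-zero constant. This follows from Lemma 3.

Next, we relate the polynomial of a node $v$ to that of a child $u$. The items in $I_u$ are of two kinds. If the leg through $e_u$ continues through $e_v$, then the item is in $I_v$. Otherwise, this leg has top $v$. In that case, the item has the same level as $v$, so it is not in $I_v$.

**Claim 1.** *Let $u$ be a child of $v$, and suppose that $\Phi_v(a)\neq0$ for some $a\in\mathbb F^{I_v}$. Let $\Psi_u$ be obtained from $\Phi_u$ by substituting $z_f=a_f$ for all $f\in I_u\cap I_v$. Then $\Psi_u$ is not the zero polynomial.*

*Proof.* Group the labelings of $D_v$ according to their labels on the ports outside $D_u$, and consider one group. The links of $D_v$ with exactly one end in $D_u$ are those of the legs through $e_u$ with top $v$. Hence the labels outside $D_u$ prescribe a label $j_f$ at the open port of $D_u$ belonging to each $f\in I_u\setminus I_v$. They impose no other condition on the labeling of $D_u$.

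Each term of (2) is the product of a part coming from $D_u$ and a part that is constant within the group. So the contribution of the group to $\Phi_v(a)$ is a scalar multiple of the coefficient of $\prod_{f\in I_u\setminus I_v}z_f^{j_f}$ in $\Psi_u$. Since $\Phi_v(a)\ne0$, one of these coefficients is non-zero. ∎

We return to the proof of the theorem. Fix a set $C\subseteq\mathbb F$ of $2k-1$ colors, which is possible since $p^2\geq 2k-1$. We treat the levels in decreasing order and choose a color $a_f\in C$ for each item $f$ of the current level. After level $\lambda$ has been treated, the following will hold:
$$\Phi_u(a)\neq0\quad\text{for every node $u$ whose parent has level at least }\lambda.\tag{3}$$
For such a node $u$, every item in $I_u$ has level at least $\lambda$, so it has been colored by then.

Suppose that all levels above $\lambda$ have been treated. Every node $v$ of level $\lambda$ satisfies $\Phi_v(a)\neq0$, by (P3) if it is a root and by (3) for an earlier level otherwise. By Claim 1, $\Psi_u$ is a non-zero polynomial for every child $u$ of such a node. Its variables belong to items of level $\lambda$.

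Color the items of level $\lambda$ one by one, substituting each color into these polynomials and keeping all of them non-zero. To see that this is possible, consider the next item $f$. Each of its legs contains exactly one edge whose upper end has level $\lambda$, so $z_f$ occurs in at most two of the polynomials. By (P1), each of these becomes identically zero for at most $k-1$ values of $z_f$. At most $2k-2$ colors are excluded, and we give $f$ one of the others.

Once all items of level $\lambda$ are colored, (3) holds. At the end, $\Phi_v(a)\ne0$ for every node $v$, so the coloring has the required property by (P2).

Finally, we give a tight example. Let $H$ consist of two disjoint paths $P$ and $P'$, each with one node on each of the levels $0,\dots,k$. For $i=1,\dots,k$, take an item with two legs: the edge of $P$ between levels $i-1$ and $i$, and the part of $P'$ between levels $0$ and $i$. Add $k-1$ items whose only leg is $P$. Every edge is used by at most $k$ items, and any two items share an edge. Hence all $2k-1$ items need different colors. ∎

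Paths in a tree form a layered system, which gives the following.

**Theorem 2.** *Let $k+1$ be a prime, and let $J$ be a family of paths in $T$ in which every edge $e$ has load at most $kc_e$. Then $J$ can be partitioned into $2k-1$ feasible families.*

*Proof.* Root $T$ arbitrarily, and let the level of a node be the negative of its depth. The highest node of a path divides it into one or two edge-disjoint legs with a common top. Apply Theorem 1, and note that $\lceil|I_v|/k\rceil\le c_{e_v}$. ∎

**Remark 1.** For $k=2$, Theorem 2 gives the factor $3/2$ of [3] for half-integral solutions. If the loads are at most $mc_e$ for an arbitrary $m\in\mathbb N$, then we may use the smallest prime larger than $m$. By the prime number theorem, this yields $(2+o(1))m$ feasible families, compared with $4m$ in [2].

## 4 Integrality gap and approximation

This section turns the coloring theorem first into a bound on the integrality gap and then into an algorithm. The natural relaxation is

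$$\max\Big\{\sum_{f\in F}w_fx_f\ :\ \sum_{f\ni e}x_f\le c_e\ \ \forall e\in E,\quad 0\le x_f\le1\ \ \forall f\in F\Big\}.\tag{LP1}$$

For each request $f$, attach a new leaf to one end of $f$ by an edge of capacity $1$, and extend $f$ along this edge. This changes neither the fractional nor the integer solutions, and it ensures that a feasible family never contains two copies of the same request. We assume from now on that these *private edges* are present.

### 4.1 The integrality gap

The passage from a coloring to the gap is the same as in [2].

**Theorem 3.** *The integrality gap of (LP1) is at most $2$ for arbitrary weights and capacities.*

*Proof.* Let $x$ be a rational optimal solution, and let $N$ be a common denominator of its coordinates. By Dirichlet's theorem, there is a prime $p\equiv1\pmod N$. For $k=p-1$, the vector $kx$ is integer.

Take $kx_f$ copies of each request $f$. The load of every edge $e$ is at most $kc_e$, so Theorem 2 partitions the copies into feasible families $J_1,\dots,J_{2k-1}$. Because of the private edges, each $J_i$ is a subfamily of $F$. These subfamilies cover each request $f$ exactly $kx_f$ times, hence
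$$wx=\frac1k\sum_{i=1}^{2k-1}w(J_i)\le\Big(2-\frac1k\Big)\max_i w(J_i).$$
This proves the bound. ∎

In a *bidirected tree*, every edge is replaced by two opposite arcs, each with its own capacity, and the requests are directed paths. The relaxation has one constraint for each arc.

**Theorem 4.** *The integrality gap is at most $2$ in bidirected trees as well.*

*Proof.* Add a private arc to every request, root the tree, and let $H$ consist of two copies of it, with levels as in Theorem 2. The first copy represents the arcs directed towards the root, and the second one represents the other arcs. A request consists of an upward part followed by a downward part, one of which may be missing. These parts are legs in the first and the second copy, respectively, and their tops have the same level. Hence Theorem 1 applies, and the proof of Theorem 3 can be repeated. ∎

**Remark 2.** Suppose that the requests have arbitrary demands, none of which exceeds the smallest capacity. It is shown in [2] that the integrality gap of this version is at most $11.542$ times that of the unit-demand problem. By Theorem 3, it is less than $23.1$.

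### 4.2 The algorithm

The polynomials $\Phi_v$ may have exponentially many terms. With a little slack in the loads, we can avoid this by dividing the legs on each edge into groups of bounded size. The groups are formed by a merging rule like the one used for the bins in [2, 7].

**Lemma 4.** *Let $k\ge2$, and let $k+1$ be a prime. Suppose that we are given a layered system and integers $c_v$ with $|I_v|\le(k-1)c_v$ for every non-root node $v$. Then we can find a coloring with $2k-1$ colors in which each color occurs at most $c_v$ times in $I_v$ for every such $v$. The running time is $k^{O(k^4)}$ times a polynomial in the input size.*

*Proof.* First, going from the leaves upwards, we partition the legs through each edge $e_v$ into *groups*. Start with the following sets:

- for each group $G$ of each child of $v$, the set of legs in $G$ that continue through $e_v$, if this set is non-empty;
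- a singleton for each leg with bottom $v$.

As long as two of the sets both have fewer than $k^2$ elements, merge them. The resulting sets are the groups of $v$. By induction, every group has fewer than $2k^2$ legs. At most one group of $v$ has fewer than $k^2$ legs.

Next, we define a new forest $H'$. It has a node $(v,G)$, on the level of $v$, for every non-root node $v$ and every group $G$ of $v$. Let $v'$ be the parent of $v$. If some legs of $G$ continue above $v'$, then they all lie in one group $G'$ of $v'$, and the parent of $(v,G)$ is $(v',G')$. Otherwise, the parent of $(v,G)$ is a new root on the level of $v'$.

Each leg corresponds to a leg in $H'$, formed by the edges above those nodes $(v,G)$ for which $G$ contains it. The level of its top is unchanged, and edge-disjoint legs remain edge-disjoint. So we obtain a layered system of polynomial size on the same items, in which the edge above $(v,G)$ is used exactly by the legs in $G$.

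Color this system by Theorem 1. Then each color occurs at most $\sum_G\lceil|G|/k\rceil$ times in $I_v$, where $G$ runs over the groups of $v$. If $|G|\ge k^2$, then
$$\Big\lceil\frac{|G|}k\Big\rceil\le\frac{|G|+k-1}{k}\le\frac{|G|}{k-1}.$$
For the smaller group, if there is one, we have $\lceil|G|/k\rceil<|G|/(k-1)+1$. The sum is therefore less than $|I_v|/(k-1)+1\le c_v+1$. Since it is an integer, it is at most $c_v$.

It remains to carry out the proof of Theorem 1 efficiently on $H'$. Even after the one-edge items are added, every edge of $H'$ is used by at most $2k^2$ legs. Hence each polynomial has at most $k^{2k^2}$ coefficients.

A root of $H'$ has one child. Any other node has fewer than $2k^2$ children, because they contribute disjoint non-empty subsets to its group. Thus, at any node, the ports placed there and the open ports of the diagrams of its children number $O(k^4)$ in total. Summing over the labels of these ports, we compute the polynomial of the node from the coefficients of the polynomials of its children in $k^{O(k^4)}$ field operations.

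Once the polynomials are stored, each item is colored by trying the $2k-1$ colors in at most two of them. ∎

To keep $k$ constant, we use the following rounding theorem. Applying it to several copies of the instance before coloring is an idea of Harb [7].

**Theorem 5** (Könemann, Parekh and Pritchard [8]). *Given a feasible solution $x$ of (LP1), one can find in polynomial time a subfamily $J\subseteq F$ such that $w(J)\ge wx$ and every edge $e$ has load at most $c_e+2$ in $J$.*

**Theorem 6.** *For every $\varepsilon\in(0,1]$, there is a deterministic algorithm that finds a feasible subfamily of weight at least $1/(2+\varepsilon)$ times the optimum of (LP1). Its running time is $2^{\operatorname{poly}(1/\varepsilon)}$ times a polynomial in the input size.*

*Proof.* Let $k$ be the smallest integer such that $k\ge3+5/\varepsilon$ and $k+1$ is a prime. By Bertrand's postulate, $k=O(1/\varepsilon)$.

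Compute an optimal solution $x$ of (LP1). Take $k-3$ copies of each request $f$, each with value $x_f$, and multiply all capacities, including those of the private edges, by $k-3$. Applied to this instance, Theorem 5 gives a family $J$ of copies with $w(J)\ge(k-3)\,wx$. As $c_e\geq 1$, the load of each edge $e$ in $J$ is at most
$$(k-3)c_e+2\le(k-1)c_e .$$

View $J$ as a layered system, as in the proof of Theorem 2. Lemma 4 partitions it into $2k-1$ families that are feasible for the original capacities. Because of the private edges, each of them is a subfamily of $F$. The heaviest one has weight at least $\frac{k-3}{2k-1}\,wx$, and
$$\frac{2k-1}{k-3}=2+\frac5{k-3}\le2+\varepsilon .$$
The bound on the running time follows from Lemma 4. ∎

## 5 Open questions

The integrality gap of (LP1) is now known to lie between $3/2$ and $2$, and the main question is whether it equals $3/2$. Theorem 1 is tight for layered systems, so a better coloring theorem for trees must use more than the layered structure, for example that the two legs of a request meet at the same node.

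We do not know whether Theorems 1 and 2 hold when $k+1$ is not a prime. The present proof does not extend, because the signed count of labelings can vanish even over the integers. This happens for $k=3$ and the diagram of $K_{3,3}$.

The running time in Theorem 6 is exponential in a power of $1/\varepsilon$. Can the dependence on $1/\varepsilon$ be made polynomial, and is there a polynomial-time algorithm with ratio exactly $2$?

## References

1. N. Alon, M. Tarsi: Colorings and orientations of graphs. *Combinatorica* 12, 125–134 (1992)
2. C. Chekuri, M. Mydlarz, F. B. Shepherd: Multicommodity demand flow in a tree and packing integer programs. *ACM Transactions on Algorithms* 3(3), Article 27 (2007)
3. J. Cheriyan, T. Jordán, R. Ravi: On 2-coverings and 2-packings of laminar families. In: *Proceedings of ESA 1999*, 510–520 (1999)
4. M. N. Ellingham, L. Goddyn: List edge colourings of some 1-factorable multigraphs. *Combinatorica* 16, 343–352 (1996)
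5. N. Garg, V. V. Vazirani, M. Yannakakis: Primal-dual approximation algorithms for integral flow and multicut in trees. *Algorithmica* 18, 3–20 (1997)
6. D. G. Glynn: The conjectures of Alon–Tarsi and Rota in dimension prime minus one. *SIAM Journal on Discrete Mathematics* 24, 394–399 (2010)
7. E. Harb: Improved integrality gap for multicommodity flow on trees. arXiv:2609.07949 (2026)
8. J. Könemann, O. Parekh, D. Pritchard: Multicommodity flow in trees: packing via covering and iterated relaxation. *Algorithmica* 68, 776–804 (2014)
9. P. Madarasi: Matchings under distance constraints II. arXiv preprint (2023)
10. S. Onn: A colorful determinantal identity, a conjecture of Rota, and Latin squares. *American Mathematical Monthly* 104, 156–159 (1997)
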